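\documentclass[a4paper,12pt]{amsart}
\usepackage[inner=3cm, outer=3cm, bottom=3cm]{geometry}
\usepackage{amssymb,amsmath}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newcommand{\Real}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\norm}[1]{\Vert#1\Vert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Approximation for the Variational Wave Equation]{A Short Proof of the Approximation Theorem for the Regularized Nonlinear Variational Wave Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Grunert and Reigstad that conservative solutions of the nonlinear variational wave equation are local limits of solutions of a regularized system. The two solutions to be compared are given a common label, after which a scalar Gronwall inequality suffices. The argument needs fewer hypotheses and yields a rate of convergence.
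\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The subject of this paper is the nonlinear variational wave equation
\begin{equation}\label{eq:nvw}
	u_{tt}-c(u)(c(u)u_x)_x=0,
\end{equation}
which Saxton \cite{Sax} obtained as a model for nematic liquid crystals. Smooth solutions may break down in finite time \cite{GHZ}, and they can then be continued in more than one way. Dissipative continuations are studied in \cite{BH,ZZ}. Conservative ones, which retain the energy, were constructed by Bressan and Zheng \cite{BZ} and by Holden and Raynaud \cite{HR}.

Grunert and Reigstad \cite{GR} embedded \eqref{eq:nvw} in the system
\begin{subequations}\label{eq:sys}
\begin{align}
	u_{tt}-c(u)(c(u)u_x)_x&=-\frac{c'(u)}{4}(\rho^2+\sigma^2),\\
	\rho_t-(c(u)\rho)_x&=0,\\
	\sigma_t+(c(u)\sigma)_x&=0.
\end{align}
\end{subequations}
Their standing hypothesis, and ours, is that $c\in C^2(\Real)$ and
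\begin{equation}\label{eq:c}
	\kappa^{-1}\le c\le\kappa,\qquad |c'|\le k_1,\qquad |c''|\le k_2.
\end{equation}
They construct a semigroup $\bar S_\tau$ of conservative solutions and show that positive densities $\rho$ and $\sigma$ prevent singularities, as happens for the two-component Camassa--Holm system \cite{GHR}. Their main result, \cite[Theorem 7.3]{GR}, concerns data whose densities tend to zero on an interval. It states that, in the triangle determined by this interval, the solutions converge to the conservative solution of \eqref{eq:nvw}.

In \cite{GR} every solution labels its characteristics by its own energy, so two solutions start from different curves in the plane of labels. One must then prove convergence of the Lagrangian data and of these curves, apply a two-dimensional Gronwall inequality across the gap between them, and compare the curves that represent a later time. We instead label \emph{both} solutions by the \emph{sum} of their energies. Both then start from the diagonal of the same square, with bounded derivatives, and the $L^1$ distance between these derivatives can be read off from the Eulerian data. One scalar Gronwall inequality bounds the difference of the solutions on the whole square, and H\"older continuity carries this bound back to the original variables. No curves have to be compared. The outcome is Theorem~\ref{thm:main}, which contains \cite[Theorem 7.3]{GR} and dispenses with four of its seven hypotheses.

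The closest earlier result is \cite[Theorem 2]{BZ}, which gives continuous dependence on the data for \eqref{eq:nvw}. It has no rate, and there too each solution has its own coordinates. The Lagrangian variables used below and their invariance under relabeling are due to \cite{HR}. That paper also proves an $L^2$ stability estimate in these variables and points out the difficulty of transferring such estimates to the original ones. That a single bounded, absolutely continuous datum can be relabeled to lie on the diagonal is noted in \cite[Section 5.4]{GR}. Lemma~\ref{lem:bound} is the a priori bound of \cite{BZ,HR}, and Lemma~\ref{lem:holder} is a local form of the H\"older estimate in \cite[Section 4]{BZ} and \cite[Section 2]{GG}. We include their short proofs. What we add is the common label and the resulting comparison in Lemma~\ref{lem:stab} and Theorem~\ref{thm:stab}.

From \cite{GR} we take only the definition of $\bar S_\tau$, recalled in Section~\ref{sec:equiv}. That this operator is well defined is presupposed by the statement of the theorem, and we do not prove it again. None of the estimates or the relabeling, convergence and regularity results of \cite{GR} is invoked.

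\section{Equivalent System}\label{sec:equiv}

The state of \eqref{eq:sys} is described by $u$, $R=u_t+c(u)u_x$, $S=u_t-c(u)u_x$, the two densities, and two energy measures.

\begin{definition}
A tuple $(u,R,S,\rho,\sigma,\mu,\nu)$ belongs to $\D$ if $u,R,S,\rho,\sigma\in L^2(\Real)$, $2c(u)u_x=R-S$, and $\mu$, $\nu$ are finite positive Radon measures whose absolutely continuous parts have the densities $\frac14(R^2+c(u)\rho^2)$ and $\frac14(S^2+c(u)\sigma^2)$, respectively.
\end{definition}

Let $\zeta_0=(u_0,R_0,S_0,\rho_0,\sigma_0,\mu_0,\nu_0)\in\D$ and $c_0=c(u_0)$. The tuple
\begin{equation*}
	\bar S_\tau\zeta_0=(u,R,S,\rho,\sigma,\mu,\nu)(\tau)
\end{equation*}
is defined in three stages, by means of functions $Z=(t,x,U,J)$, $p$ and $q$ of two labels $(X,Y)\in\Real^2$. We leave out the fifth component $K$ of $Z$ in \cite{GR}, which affects neither the other four nor $\bar S_\tau$. A \emph{curve} is a continuous path in $\Real^2$ whose two components are nondecreasing and take all real values.

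\smallskip
\textbf{(a) Initial data} (\cite[Definitions 3.4 and 3.7]{GR}). Let $x_1$ be the nondecreasing Lipschitz function given by
\begin{equation}\label{eq:x1}
	x_1(X)=y\quad\Longleftrightarrow\quad y+\mu_0((-\infty,y))\le X\le y+\mu_0((-\infty,y]),
\end{equation}
and define $x_2(Y)$ in the same way from $\nu_0$. On a curve $\Gamma$ along which $x_1(X)=x_2(Y)$ one prescribes
\begin{subequations}\label{eq:data}
\begin{gather}
	t=0,\qquad x=x_1(X)=x_2(Y),\qquad U=u_0,\qquad J=X+Y-2x,\\
	Z_X=\Big(\frac{x_1'}{2c_0},\frac{x_1'}{2},\frac{R_0x_1'}{2c_0},1-x_1'\Big),\qquad p=\frac12\rho_0x_1'\qquad\text{for a.e. }X,\\
	Z_Y=\Big(-\frac{x_2'}{2c_0},\frac{x_2'}{2},-\frac{S_0x_2'}{2c_0},1-x_2'\Big),\qquad q=\frac12\sigma_0x_2'\qquad\text{for a.e. }Y,
\end{gather}
\end{subequations}
where the Eulerian functions are evaluated at $x$.

\smallskip
\textbf{(b) Lagrangian solution} (\cite[Definitions 4.5, 4.7 and 4.13]{GR}). The function $Z$ is locally Lipschitz on $\Real^2$, and so are $Z_X(X,\cdot)$ for a.e.\ $X$ and $Z_Y(\cdot,Y)$ for a.e.\ $Y$. Moreover $p=p(X)$, $q=q(Y)$, and
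\begin{equation}\label{eq:gov}
	(Z_X)_Y=(Z_Y)_X=F(U)(Z_X,Z_Y),
\end{equation}
where
\begin{equation*}
	F(U)(Z_X,Z_Y)=\frac{c'(U)}{2c(U)}
	\begin{pmatrix}
	-U_Yt_X-U_Xt_Y\\
	U_Yx_X+U_Xx_Y\\
	c(U)^{-2}(x_YJ_X+x_XJ_Y)-U_XU_Y\\
	U_YJ_X+U_XJ_Y
	\end{pmatrix}.
\end{equation*}
The definition of a solution also requires that, almost everywhere,
\begin{subequations}\label{eq:con}
\begin{align}
	x_X&=c(U)t_X, & 2x_XJ_X&=(c(U)U_X)^2+c(U)p^2, & x_X,J_X&\ge0,\\
	x_Y&=-c(U)t_Y, & 2x_YJ_Y&=(c(U)U_Y)^2+c(U)q^2, & x_Y,J_Y&\ge0.
\end{align}
\end{subequations}
By \eqref{eq:c}, the coefficients of the bilinear map $F(U)$ are bounded and Lipschitz in $U$.

\smallskip
\textbf{(c) Solution at time $\tau$} (\cite[Definitions 5.1--5.4, 5.7 and 5.10]{GR}). A curve $\Gamma_\tau$ is selected on which $t=\tau$. Along it, $x$ takes all real values and can be written both as $x_1^\tau(X)$ and as $x_2^\tau(Y)$. One sets $u(\tau,x)=U$ on $\Gamma_\tau$, and defines the other components as push-forwards of measures on $\Gamma_\tau$:
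\begin{subequations}\label{eq:push}
\begin{align}
	(R\,dx,\ \rho\,dx,\ \mu)(\tau)&=(x_1^\tau)_\#\big((2c(U)U_X,\ 2p,\ J_X)\,dX\big),\\
	(S\,dx,\ \sigma\,dx,\ \nu)(\tau)&=(x_2^\tau)_\#\big((-2c(U)U_Y,\ 2q,\ J_Y)\,dY\big).
\end{align}
\end{subequations}
The same formulas are used for both signs of $\tau$.

\smallskip
We record what \eqref{eq:con} says about $Z$.

\begin{lemma}\label{lem:elem}
The functions $x$ and $J$ are nondecreasing in both variables, while $t$ is nondecreasing in $X$ and nonincreasing in $Y$. Almost everywhere,
\begin{equation}\label{eq:dom}
	|Z_X|\le3\kappa(x+J)_X\quad\text{and}\quad |Z_Y|\le3\kappa(x+J)_Y.
\end{equation}
If $\Delta$ denotes the increment along a horizontal or vertical segment, then
\begin{equation}\label{eq:incr}
	|\Delta x|\le\kappa|\Delta t|\quad\text{and}\quad |\Delta U|^2\le2\kappa^2|\Delta x|\,|\Delta J|.
\end{equation}
\end{lemma}

\begin{proof}
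By \eqref{eq:con}, $0\le\kappa^{-1}t_X\le x_X\le\kappa t_X$ and $|U_X|\le\kappa\sqrt{2x_XJ_X}\le\kappa(x+J)_X$. The same holds for the $Y$-derivatives, with $-t_Y$ in place of $t_X$. This gives \eqref{eq:dom}. Integration and the Cauchy--Schwarz inequality give the other claims on almost every line, and by continuity on every line.
\end{proof}

\section{From Eulerian to Lagrangian Coordinates: A Common Label}

Fix a bounded interval $I=[x_l,x_r]$ with $x_l<x_r$. Until the end of Section~\ref{sec:back} we consider two data $\zeta_0,\tilde\zeta_0\in\D$ whose four measures, restricted to $I$, are absolutely continuous. A tilde marks the objects that belong to $\tilde\zeta_0$. Put
\begin{align*}
	e_1&=\tfrac14(R_0^2+c_0\rho_0^2), & v&=\Big(\frac1{2c_0},\frac12,\frac{R_0}{2c_0},e_1\Big),\\
	e_2&=\tfrac14(S_0^2+c_0\sigma_0^2), & w&=\Big(-\frac1{2c_0},\frac12,-\frac{S_0}{2c_0},e_2\Big),
\end{align*}
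and measure the distance between the data by
\begin{equation*}
	\delta=\norm{u_0-\tilde u_0}_{L^\infty(I)}+\norm{v-\tilde v}_{L^1(I)}+\norm{w-\tilde w}_{L^1(I)}.
\end{equation*}

The common label is the primitive of $m=1+e_1+e_2+\tilde e_1+\tilde e_2$. Let $L=\int_Im\,dy$, and define $a:[0,L]\to I$ by
\begin{equation*}
	\int_{x_l}^{a(\xi)}m(y)\,dy=\xi.
\end{equation*}
The letter $C$ stands for constants that depend only on $\kappa$, $k_1$, $k_2$ and an upper bound for $L$.

As $\mu_0$ and $\nu_0$ have no atoms in $I$, \eqref{eq:x1} shows that the equations $x_1(X)=a(\xi)$ and $x_2(Y)=a(\eta)$ have the unique solutions
\begin{equation*}
	X=\varphi(\xi)=a(\xi)+\mu_0((-\infty,a(\xi))),\qquad Y=\psi(\eta)=a(\eta)+\nu_0((-\infty,a(\eta))).
\end{equation*}
Thus $(\varphi,\psi)$ maps $Q=[0,L]^2$ onto $\Omega=x_1^{-1}(I)\times x_2^{-1}(I)$, and the diagonal of $Q$ onto $\Gamma\cap\Omega$. The functions $a$, $\varphi$ and $\psi$ are Lipschitz, and almost everywhere
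\begin{equation}\label{eq:der}
	a'=\frac1{m(a)},\qquad\varphi'=(1+e_1(a))a',\qquad\psi'=(1+e_2(a))a'.
\end{equation}
These derivatives are positive, so preimages of null sets are null and the chain rule applies.

On $Q$ we write $Z(\xi,\eta)$ for $Z(\varphi(\xi),\psi(\eta))$, and $\tilde Z(\xi,\eta)$ for $\tilde Z(\tilde\varphi(\xi),\tilde\psi(\eta))$. Set
\begin{equation*}
	V=Z_\xi,\qquad W=Z_\eta,\qquad z=(t,x,U).
\end{equation*}
Lemma~\ref{lem:elem} is unaffected by this change of variables. Since $F(U)$ is bilinear, \eqref{eq:gov} becomes
\begin{equation}\label{eq:gov2}
	V_\eta=W_\xi=F(U)(V,W)\quad\text{in }Q.
\end{equation}

\begin{lemma}\label{lem:data}
On the diagonal of $Q$ we have $|V|,|W|\le C$ almost everywhere, and
\begin{equation}\label{eq:diag}
	|z-\tilde z|(\xi,\xi)\le\delta,\qquad\int_0^L\big(|V-\tilde V|+|W-\tilde W|\big)(\xi,\xi)\,d\xi\le\delta.
\end{equation}
The oscillation of $x+J$ on $Q$ is at most $L$, and so is that of $J$.
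\end{lemma}

\begin{proof}
From $x_1(\varphi)=a$ and \eqref{eq:der} we get $x_1'(\varphi)\varphi'=a'$ and $(1-x_1'(\varphi))\varphi'=e_1(a)a'$, and likewise for $x_2$ and $\psi$. Hence \eqref{eq:data} says that, on the diagonal,
\begin{equation}\label{eq:data2}
	z=(0,a,u_0(a)),\qquad V=\frac vm(a),\qquad W=\frac wm(a).
\end{equation}
The same formulas hold for $\tilde Z$, with the same $a$ and $m$. Since $|R_0|\le1+e_1$ and $|S_0|\le1+e_2$, we have $|v|,|w|\le Cm$. The substitution $d\xi=m\,da$ gives \eqref{eq:diag}.

On the diagonal, $x+J=\varphi+\psi-a$ has derivative $(1+e_1+e_2)(a)/m(a)\le1$. The last claim follows, because $x$ and $J$ are both smallest at $(0,0)$ and largest at $(L,L)$.
\end{proof}

\section{Stability for the Equivalent System}

\begin{lemma}\label{lem:bound}
We have $|V|,|W|,|\tilde V|,|\tilde W|\le C$ almost everywhere in $Q$.
\end{lemma}

\begin{proof}
By \eqref{eq:dom} and Lemma~\ref{lem:data}, $\int_0^L|W(\xi,\eta)|\,d\eta\le3\kappa L$ for a.e.\ $\xi$. By \eqref{eq:gov2}, $|V_\eta|\le C|W|\,|V|$. Gronwall's inequality in $\eta$, started at $\eta=\xi$, therefore gives $|V(\xi,\eta)|\le C|V(\xi,\xi)|\le C$. The other three bounds are symmetric to this one.
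\end{proof}

\begin{lemma}\label{lem:stab}
We have $|z-\tilde z|\le C\delta$ everywhere in $Q$.
\end{lemma}

\begin{proof}
Let $H=|V_\eta-\tilde V_\eta|=|W_\xi-\tilde W_\xi|$. By \eqref{eq:gov2} and Lemma~\ref{lem:bound}, $H$ is bounded and
\begin{equation}\label{eq:H}
	H\le C\big(|z-\tilde z|+|V-\tilde V|+|W-\tilde W|\big)\quad\text{a.e. in }Q.
\end{equation}
For $0<s\le L$ consider the strip $Q_s=\{(\xi,\eta)\in Q\mid|\xi-\eta|\le s\}$, and set
\begin{align*}
	h(s)&=\delta+\iint_{Q_s}H\,d\xi\,d\eta,\\
	\alpha_s(\xi)&=|V-\tilde V|(\xi,\xi)+\int_{\{\eta\,\mid\,(\xi,\eta)\in Q_s\}}H(\xi,\eta)\,d\eta,\\
	\beta_s(\eta)&=|W-\tilde W|(\eta,\eta)+\int_{\{\xi\,\mid\,(\xi,\eta)\in Q_s\}}H(\xi,\eta)\,d\xi.
\end{align*}
By \eqref{eq:diag}, the integrals of $\alpha_s$ and of $\beta_s$ over $[0,L]$ are at most $h(s)$. Integrating from the diagonal, vertically for $V$ and horizontally for $W$, we find
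\begin{equation}\label{eq:VW}
	|V-\tilde V|(\xi,\eta)\le\alpha_s(\xi),\qquad|W-\tilde W|(\xi,\eta)\le\beta_s(\eta)\qquad\text{in }Q_s,
\end{equation}
for $\xi$ and $\eta$ outside a null set that does not depend on $s$. Since $z_\xi$ consists of components of $V$, one more horizontal integration gives
\begin{equation}\label{eq:z}
	|z-\tilde z|\le\delta+\int_0^L\alpha_s(\xi)\,d\xi\le2h(s)\qquad\text{in }Q_s.
\end{equation}
This holds first for a.e.\ $\eta$, and then everywhere by continuity.

By Fubini's theorem, $h$ is Lipschitz, and for a.e.\ $s$ we may insert \eqref{eq:H}--\eqref{eq:z} on the two edges of the strip:
\begin{equation*}
	h'(s)=\int_0^{L-s}\big(H(r,r+s)+H(r+s,r)\big)\,dr\le Ch(s).
\end{equation*}
As $h(0+)=\delta$, we obtain $h(L)\le C\delta$. Now take $s=L$ in \eqref{eq:z}.
\end{proof}

\section{From Lagrangian to Eulerian Coordinates}\label{sec:back}

For $|\tau|\le T=\frac1{2\kappa}(x_r-x_l)$ let
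\begin{equation*}
	I_\tau=[x_l+\kappa|\tau|,\ x_r-\kappa|\tau|].
\end{equation*}

\begin{lemma}\label{lem:cone}
The part of $\Gamma_\tau$ on which $x\in I_\tau$ lies in $\Omega$. For every $y\in I_\tau$ there is a point $P\in Q$ with $z(P)=(\tau,y,u(\tau,y))$. Furthermore,
\begin{equation}\label{eq:mass}
	\norm{\rho(\tau)}_{L^1(I_\tau)}\le\norm{\rho_0}_{L^1(I)}\quad\text{and}\quad\norm{\sigma(\tau)}_{L^1(I_\tau)}\le\norm{\sigma_0}_{L^1(I)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $(X,Y)\in\Gamma_\tau$ with $x(X,Y)=y\in I_\tau$. The vertical line through this point meets $\Gamma$ at a point where $t=0$ and $x=x_1(X)$. By \eqref{eq:incr}, $|y-x_1(X)|\le\kappa|\tau|$, so $x_1(X)\in I$. The horizontal line gives $x_2(Y)\in I$. This proves the first claim, and the second follows from (c). By the first claim, \eqref{eq:push} and \eqref{eq:data},
\begin{equation*}
	\int_{I_\tau}|\rho(\tau,y)|\,dy\le\int_{x_1^{-1}(I)}2|p|\,dX=\int_{x_1^{-1}(I)}|\rho_0(x_1)|\,x_1'\,dX=\int_I|\rho_0|\,dy.
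\end{equation*}
The proof for $\sigma$ is the same.
\end{proof}

\begin{lemma}\label{lem:holder}
For all $P,P'\in Q$,
\begin{equation*}
	|U(P)-U(P')|\le C\big(|t(P)-t(P')|+|x(P)-x(P')|\big)^{1/2}.
\end{equation*}
\end{lemma}

\begin{proof}
Join $P=(\xi,\eta)$ to $P'=(\xi',\eta')$ by a horizontal and a vertical segment. On each segment, $|\Delta U|^2\le2\kappa^2L|\Delta x|$ by \eqref{eq:incr} and Lemma~\ref{lem:data}. If $(\xi'-\xi)(\eta'-\eta)\ge0$, then $x$ is monotone along the whole path, so $|\Delta x|\le|x(P)-x(P')|$ on both segments. Otherwise $t$ is monotone along the whole path, and $|\Delta x|\le\kappa|\Delta t|\le\kappa|t(P)-t(P')|$.
\end{proof}

\begin{theorem}\label{thm:stab}
For all $|\tau|\le T$ and $y\in I_\tau$,
\begin{equation*}
	|u(\tau,y)-\tilde u(\tau,y)|\le C\big(\sqrt\delta+\delta\big).
\end{equation*}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:cone} provides $P,\tilde P\in Q$ with
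\begin{equation*}
	z(P)=(\tau,y,u(\tau,y))\quad\text{and}\quad\tilde z(\tilde P)=(\tau,y,\tilde u(\tau,y)).
\end{equation*}
By Lemma~\ref{lem:stab}, $|z(\tilde P)-\tilde z(\tilde P)|\le C\delta$. The first two components show that $(t,x)(\tilde P)$ is within $C\delta$ of $(\tau,y)=(t,x)(P)$, so $|U(\tilde P)-u(\tau,y)|\le C\sqrt\delta$ by Lemma~\ref{lem:holder}. The third component gives $|U(\tilde P)-\tilde u(\tau,y)|\le C\delta$.
\end{proof}

\section{Approximation by Smooth Solutions}

\subsection{The Approximation Theorem}

\begin{theorem}\label{thm:main}
Let $I=[x_l,x_r]$ be a bounded interval, and let
\begin{equation*}
	\zeta_0=(u_0,R_0,S_0,\rho_0,\sigma_0,\mu_0,\nu_0)\quad\text{and}\quad\zeta_0^n=(u_0^n,R_0^n,S_0^n,\rho_0^n,\sigma_0^n,\mu_0^n,\nu_0^n),\quad n\in\mathbb N,
\end{equation*}
be elements of $\D$ such that
\begin{itemize}
\item[(A1)] $\rho_0=\sigma_0=0$ on $I$,
\item[(A2)] $u_0^n\to u_0$ in $L^\infty(I)$, and $(R_0^n,S_0^n,\rho_0^n,\sigma_0^n)\to(R_0,S_0,\rho_0,\sigma_0)$ in $L^2(I)$,
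\item[(A3)] $\mu_0$, $\nu_0$, $\mu_0^n$ and $\nu_0^n$ are absolutely continuous on $I$.
\end{itemize}
Then, uniformly for $|\tau|\le\frac1{2\kappa}(x_r-x_l)$, the solutions $\bar S_\tau\zeta_0^n$ and $\bar S_\tau\zeta_0$ satisfy
\begin{itemize}
\item[(P1)] $u^n(\tau,\cdot)\to u(\tau,\cdot)$ in $L^\infty([x_l+\kappa|\tau|,x_r-\kappa|\tau|])$,
\item[(P2)] $\rho^n(\tau,\cdot)\to0$ and $\sigma^n(\tau,\cdot)\to0$ in $L^1([x_l+\kappa|\tau|,x_r-\kappa|\tau|])$.
\end{itemize}
\end{theorem}

Hypotheses (A1)--(A3) are (A2$''$), (A4$''$) and (A5$''$) of \cite[Theorem 7.3]{GR}. That theorem has the same conclusions for each fixed $\tau$. It assumes in addition that the data are smooth on $I$, that $\rho_0^n$ and $\sigma_0^n$ have positive lower bounds there, that $c$ is smooth with bounded derivatives, and that $\mu_0^n$, $\nu_0^n$ give the same mass as $\mu_0$, $\nu_0$ to $(-\infty,x_l)$ and to $(-\infty,x_r)$.

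\begin{proof}
Take $\tilde\zeta_0=\zeta_0^n$, and write $v^n$, $w^n$, $\delta_n$, $L_n$ for the corresponding quantities. Each component of $v^n$ and $w^n$ is a sum of terms $b(u_0^n)g^n$, where $b$ is bounded and Lipschitz and $g^n$ is a monomial of degree at most two in $R_0^n,S_0^n,\rho_0^n,\sigma_0^n$. By (A2), $b(u_0^n)$ converges uniformly on $I$ and $g^n$ converges in $L^1(I)$. Hence $v^n\to v$ and $w^n\to w$ in $L^1(I)$. It follows that $\delta_n\to0$ and that $L_n$ is bounded. The constant in Theorem~\ref{thm:stab} can thus be chosen independently of $n$, which proves (P1).

By (A1) and (A2), $\rho_0^n$ and $\sigma_0^n$ tend to zero in $L^2(I)$, hence in $L^1(I)$. So (P2) follows from \eqref{eq:mass}.
\end{proof}

As an example, let $\rho_0=\sigma_0=0$ on $I$ and $0<\varepsilon\le1$. Replace both densities by $\varepsilon$ on $I$, and add $\frac14c_0\varepsilon^2\,dx$ to $\mu_0$ and $\nu_0$ there. This regularization is not covered by \cite[Theorem 7.3]{GR}, since it increases the energy. Here $\delta\le C\varepsilon^2$, and Theorem~\ref{thm:stab} gives $\norm{u^\varepsilon(\tau)-u(\tau)}_{L^\infty(I_\tau)}\le C\varepsilon$.

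\subsection{Smoothness of the Approximating Solutions}

The proof of Theorem~\ref{thm:main} did not use that the approximating solutions are smooth. Under the additional hypotheses of \cite{GR} they are, by \cite[Corollary 7.2]{GR}. We include a proof so that this part of the picture is self-contained as well. For \eqref{eq:nvw}, Step 1 corresponds to \cite[Corollary 1]{BZ}. The positivity argument in Step 2 is that of \cite{GR}.

\begin{theorem}
Let $c\in C^\infty(\Real)$ satisfy \eqref{eq:c}, and let $\zeta_0\in\D$. Suppose that, on $I$, the functions $u_0,R_0,S_0,\rho_0,\sigma_0$ are smooth, $\rho_0$ and $\sigma_0$ are positive, and $\mu_0$ and $\nu_0$ are absolutely continuous. Then $\bar S_\tau\zeta_0$ has the same properties on $I_\tau$ for every $|\tau|\le T$.
\end{theorem}

\begin{proof}
Take $\tilde\zeta_0=\zeta_0$. Then $a$, $\varphi$ and $\psi$ are smooth with positive derivatives, and the data \eqref{eq:data2} are smooth.

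\textbf{Step 1.} We show that $Z$ is smooth on $Q$, and hence on $\Omega$. By \eqref{eq:gov2}, $V_\eta=MV$ with the matrix $M=F(U)(\,\cdot\,,W)$. Let $\Phi$ solve $\Phi_\eta=M\Phi$ with $\Phi(\xi,0)=\mathrm{Id}$, so that
\begin{equation}\label{eq:fund}
	V(\xi,\eta)=\Phi(\xi,\eta)\,\Phi(\xi,\xi)^{-1}\,\frac vm(a(\xi)).
\end{equation}
Let $\Psi$ be the analogous matrix for $W$. By Lemma~\ref{lem:bound} and \eqref{eq:gov2}, $M$ is bounded and uniformly Lipschitz in $\xi$, so $\Phi$ is continuous by Gronwall's inequality. Thus $V$ has a continuous representative. The same applies to $\Psi$ and $W$.

Suppose that $V,W,\Phi,\Psi\in C^k(Q)$ for some $k\ge0$. Since $U_\xi$ is a component of $V$ and $W_\xi=F(U)(V,W)$, both $M$ and $M_\xi$ are $C^k$. So are
\begin{equation*}
	\Phi_\eta=M\Phi\quad\text{and}\quad\Phi_\xi=\Phi\int_0^\eta(\Phi^{-1}M_\xi\Phi)(\xi,r)\,dr.
\end{equation*}
Hence $\Phi\in C^{k+1}$, and $V\in C^{k+1}$ by \eqref{eq:fund}. By symmetry $\Psi,W\in C^{k+1}$, which closes the induction.

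\textbf{Step 2.} On $\Omega$ the functions $p$ and $q$ are smooth and positive by \eqref{eq:data}, and \eqref{eq:con} now holds everywhere. Since $2x_XJ_X\ge c(U)p^2>0$, we have $x_X>0$, and likewise $x_Y>0$. Thus $t_X>0>t_Y$, and $\Gamma_\tau\cap\Omega$ is a smooth arc. Along it $dt=0$, which means $dx=2x_X\,dX=2x_Y\,dY$, so $x$ is a smooth parameter on this arc. By Lemma~\ref{lem:cone} and \eqref{eq:push}, on $I_\tau$ we have
\begin{equation*}
	u=U,\qquad R=\frac{c(U)U_X}{x_X},\qquad\rho=\frac p{x_X}>0,\qquad\mu=\frac{J_X}{2x_X}\,dx,
\end{equation*}
with analogous formulas for $S$, $\sigma$ and $\nu$. These expressions have the required properties.
\end{proof}

\end{document}
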